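\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}_2^+}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spectrahedral shadows and curvature operators]{Spectrahedral Shadows and Curvature Operators:\\ an Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettiol, Kummer, and Mendes proved that the algebraic curvature operators on $\R^n$ with a given sectional curvature bound form a spectrahedron exactly when $n\leq3$, and a spectrahedral shadow exactly when $n\leq4$. We give a short and self-contained proof. For $n\geq5$, rescaling and Taylor's theorem reduce the statement to the triangle inequality for five vectors. For $n=4$, it is read off from one planar slice.
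\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Convex Algebraic Geometry is to decide which convex sets can be described by linear matrix inequalities. A \emph{spectrahedron} is a set of the form $\{w\in\R^m: A(w)\succeq0\}$, where $A$ is an affine map into a space of real symmetric matrices, and a \emph{spectrahedral shadow} is an affine image of a spectrahedron. Helton and Nie~\cite{HN} conjectured that all convex semialgebraic sets are spectrahedral shadows, and Scheiderer~\cite{Sch} found the first counter-examples.

Riemannian Geometry supplies a natural family on which to test these notions. Let $\Sym^2_b(\wedge^2\R^n)$ be the space of \emph{algebraic curvature operators}, that is, of symmetric endomorphisms of $\wedge^2\R^n$ obeying the first Bianchi identity. The sectional curvature of such an $R$ is the function $\sec_R(\sigma)=\langle R\sigma,\sigma\rangle$ on the compact set $\Gr(\R^n)$ of unit decomposable bivectors $\sigma=X\wedge Y$. Put
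\begin{equation*}
\mathfrak R_{\sec\geq k}(n)=\big\{R\in\Sym^2_b(\wedge^2\R^n):\sec_R\geq k\big\},
\end{equation*}
and define $\mathfrak R_{\sec\leq k}(n)$ likewise. Our purpose is to give an elementary proof of the following theorem of Bettiol, Kummer, and Mendes~\cite[Thm.~A]{BKM}.

\begin{mainthm}\label{thm:A}
Let $k\in\R$, and let $\mathfrak R$ be either $\mathfrak R_{\sec\geq k}(n)$ or $\mathfrak R_{\sec\leq k}(n)$.
\begin{enumerate}[\indent\rm (1)]
\item If $n\geq5$, then $\mathfrak R$ is not a spectrahedral shadow.
\item If $n=4$, then $\mathfrak R$ is a spectrahedral shadow and is not a spectrahedron.
\item If $n\leq3$, then $\mathfrak R$ is a spectrahedron.
\end{enumerate}
\end{mainthm}

The substance lies in the two negative assertions. Statement (3) is immediate, and the positive half of (2) goes back to Finsler~\cite{Fin} and Thorpe~\cite{Tho}; we prove these as well. The approximation hierarchies and the description of the algebraic boundary in \cite[Thms.~B and C]{BKM} are neither used nor reproved here.

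Following \cite{BM}, say that $R$ has \emph{strongly nonnegative curvature} if $R+\omega\succeq0$ for some $\omega\in\wedge^4\R^n$, see Subsection~\ref{subsec:curv}. These operators form a $\GL(n)$-invariant spectrahedral shadow inside $\mathfrak R_{\sec\geq0}(n)$. Our proof of (1) shows that it is the largest one:

\begin{mainthm}\label{thm:B}
If a spectrahedral shadow $\mathfrak S\subset\mathfrak R_{\sec\geq0}(n)$ contains the $\GL(n)$-orbit of $R$, then $R$ has strongly nonnegative curvature.
\end{mainthm}

\subsection*{Discussion of proofs}
Beyond linear algebra and calculus, we use only the separation theorem for convex sets and basic field theory, up to the primitive element theorem.

The proof of (1) in \cite{BKM} has three ingredients. The first, and deepest, is an obstruction imported from \cite{Sch}, where it is established with smooth morphisms of varieties over real closed extensions of $\R$. The second is a comparison between sums of squares on the Grassmannian and on an affine chart, based on primality of a determinantal ideal and the Nullstellensatz. The third is an operator with $\sec\geq0$ whose curvature is not strongly nonnegative, taken from Zoltek~\cite{Zol} or from the theorem of Blekherman, Smith, and Velasco~\cite{BSmV}. We keep this outline, and prove each ingredient directly.

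The obstruction is Theorem~\ref{thm:criterion}. Its strategy is Scheiderer's: use duality to write all the polynomials concerned as sums of squares from one finite-dimensional space of functions, and then shrink a given polynomial towards a point where these functions are smooth. The duality step comes from Gouveia, Parrilo, and Thomas~\cite{GPT} and from Hanselka's argument in \cite[Prop.~3.2]{Sch}. The closest earlier treatment is that of Fawzi~\cite{Faw}, who carried out this strategy over $\R$, for spaces spanned by monomials, by combining Taylor expansions with semialgebraic selection, generic smoothness of semialgebraic functions, and Puiseux expansions. Semialgebraic selection and rescaled Taylor polynomials also appear in the recent preprint \cite{OAI} on hyperbolicity cones, where they are paired with a moment functional and a correction step that restores feasibility. A different method, based on completely positive maps of real closed fields, is due to Bodirsky, Kummer, and Thom~\cite{BKT}.

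Our simplification is that the decomposition into squares may be chosen \emph{arbitrarily} at each scale. Equivalence of norms makes the Taylor remainders uniformly small, and a subsequence of the rescaled Taylor polynomials converges to an exact decomposition. The smooth point comes straight from the implicit function theorem, so the theory of semialgebraic sets is not needed at all.

The second ingredient reduces to the fact that a bilinear map vanishing on the diagonal is alternating. For the third, we use a pentagon of lines in the Grassmannian, on which a sum of squares would yield the inequality $6\leq5$. This treats all $n\geq5$ at once. It transplants to the Grassmannian the classical obstruction to positive-semidefinite matrix completion on a chordless cycle \cite{GJSW}, see also \cite{BSiV} and Remark~\ref{rem:zoltek}.

Finally, the negative half of (2) is obtained in \cite{BKM} by identifying the minimal defining polynomial of $\mathfrak R_{\sec\geq0}(4)$, a discriminant whose irreducibility is proved with canonical forms of complex symmetric matrices. We observe instead that one planar slice of this cone is a stadium, a standard example of a convex set that is not a spectrahedron, cf.~\cite[Ex.~2.8]{BKM}.

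\section{Preliminaries}

\subsection{Curvature operators and quadratic forms}\label{subsec:curv}
For $R\in\Sym^2(\wedge^2\R^n)$, write $q_R(\alpha)=\langle R\alpha,\alpha\rangle$. Each $\omega\in\wedge^4\R^n$ is regarded as the symmetric endomorphism with $q_\omega(\alpha)=\langle\omega,\alpha\wedge\alpha\rangle$, and the Bianchi identity says precisely that $R$ is orthogonal to all of these. Since $q_\omega$ vanishes on decomposable bivectors, \emph{projecting $R$ orthogonally onto $\Sym^2_b(\wedge^2\R^n)$ does not change the values of $q_R$ on decomposable bivectors}. The group $\GL(n)$ acts by pull-back,
\begin{equation*}
\langle (g^*R)(X\wedge Y),Z\wedge W\rangle=\langle R(gX\wedge gY),gZ\wedge gW\rangle,
\end{equation*}
and this action preserves both the Bianchi identity and the condition $\sec\geq0$.

The affine automorphisms $R\mapsto k\id\pm R$ of $\Sym^2_b(\wedge^2\R^n)$ carry $\mathfrak R_{\sec\geq0}(n)$ onto the two sets in Theorem~\ref{thm:A}. It is therefore enough to consider $\mathfrak R_{\sec\geq0}(n)$.

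\subsection{Two standard lemmas}
The first lemma combines the usual normalization of a linear matrix inequality \cite{RG} with semidefinite duality.

\begin{lemma}\label{lem:dual}
Let $S\subset\R^m$ be a spectrahedron with $0$ in its interior.
\begin{enumerate}[\rm (i)]
\item There are symmetric $r\times r$ matrices $A_j$, for some $r\geq 1$, such that
\begin{equation*}
S=\{w:A(w)\succeq0\},\qquad A(w)=\id+\textstyle\sum_{j=1}^m w_jA_j.
\end{equation*}
\item If an affine function $\ell$ is nonnegative on $S$, then there are $Z\in\R^{r\times r}$ and $s\in\R$ such that $\ell(w)=\tr(Z^{\mathrm t}A(w)Z)+s^2$ for all $w\in\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be given by $A_0+\sum_j w_jA_j\succeq0$. Appending a diagonal entry $1$, we may assume $A_0\neq0$. For small $\delta>0$, all of $A_0\pm\delta A_j$ are positive-semidefinite. If $A_0v=0$, the two nonnegative numbers $\langle(A_0\pm\delta A_j)v,v\rangle$ add up to zero, so $(A_0\pm\delta A_j)v=0$ and hence $A_jv=0$. We may thus restrict all the matrices to $(\ker A_0)^\perp$, and multiply them on both sides by $A_0^{-1/2}$.

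(ii) The affine subspace $\{(A(w),-\ell(w)):w\in\R^m\}$ misses the open convex cone $\{(M,t):M\succ0,\ t>0\}$ in $\Sym^2(\R^r)\times\R$. So some nonzero functional $(M,t)\mapsto\tr(NM)+\mu t$, with $N$ symmetric, is nonnegative on the cone and nonpositive on the subspace. The former gives $N\succeq0$ and $\mu\geq0$. By the latter, the affine function $\tr(NA(w))-\mu\ell(w)$ is nonpositive on $\R^m$, hence equal to a constant $-s^2$. If $\mu=0$, then $w=0$ gives $\tr N\leq0$, so $N=0$ as well, which is excluded. Rescale so that $\mu=1$, and write $N=ZZ^{\mathrm t}$.
\end{proof}

The second lemma is a weak form of generic smoothness, proved by the classical device of a generic point.

\begin{lemma}\label{lem:smooth}
Let $\Phi(x,y)=0$ be a finite system of real polynomial equations that has a solution $y\in\R^l$ for every $x\in\R^p$. Then it has a $C^\infty$ solution $y=y(x)$ in a neighborhood of some point $\xi\in\R^p$.
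\end{lemma}

\begin{proof}
The field $\F\subset\R$ generated by the coefficients of $\Phi$ is countable, so there is $\xi\in\R^p$ whose coordinates are algebraically independent over $\F$. Choose $\eta\in\R^l$ with $\Phi(\xi,\eta)=0$. Enlarge $\F$ by adjoining a transcendence basis of $\F(\xi,\eta)$ over $\F(\xi)$. The coordinates of $\xi$ remain independent, so evaluation at $\xi$ identifies the field of rational functions $\F(x)$ with $\F(\xi)$. The extension $\F(\xi,\eta)/\F(\xi)$ is now finite, hence generated by a single $\theta\in\R$.

Take $P\in\F(x)[z]$ and $\rho\in\F(x)[z]^l$ such that $P(\xi,z)$ is the minimal polynomial of $\theta$ and $\rho(\xi,\theta)=\eta$. Each component of $\Phi(x,\rho(x,z))$ vanishes at $(\xi,\theta)$, and so is a multiple of $P$ in $\F(x)[z]$. The denominators involved are nonzero elements of $\F[x]$, and thus do not vanish near $\xi$. Since $\theta$ is a simple root of $P(\xi,z)$, the implicit function theorem gives a smooth function $z(x)$ near $\xi$ with $P(x,z(x))=0$. Set $y(x)=\rho(x,z(x))$.
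\end{proof}

\subsection{Scheiderer's criterion by rescaling}
We can now prove the obstruction. Below, $|\cdot|$ is the Euclidean norm; for matrices, $|Z|^2=\tr(Z^{\mathrm t}Z)$.

\begin{theorem}\label{thm:criterion}
Let $K$ be a spectrahedral shadow in the space of polynomials of degree $\leq2d$ on $\R^p$, all of whose elements are nonnegative on $\R^p$. Let $f\in K$, and suppose that
\begin{equation*}
f_{\xi,\eps}(x):=\eps^{2d}f\Big(\frac{x-\xi}{\eps}\Big)
\end{equation*}
belongs to $K$ for all $\xi\in\R^p$ and $\eps>0$. Then $f=|T|^2$ for some polynomial map $T\colon\R^p\to\R^N$ of degree $\leq d$.
\end{theorem}

\begin{proof}
Write $K=\{g_0+\sum_jw_jg_j:w\in S\}$, with polynomials $g_j$ and a spectrahedron $S\subset\R^m$. After replacing $\R^m$ by the affine hull of $S$ and moving the origin, we may assume that $0$ is interior to $S$. Let $A(w)$ be as in Lemma~\ref{lem:dual}~(i). For each $x\in\R^p$, the affine function $w\mapsto g_0(x)+\sum_jw_jg_j(x)$ is nonnegative on $S$. By Lemma~\ref{lem:dual}~(ii), the polynomial system
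\begin{equation*}
g_0(x)=\tr(Z^{\mathrm t}Z)+s^2,\qquad g_j(x)=\tr(Z^{\mathrm t}A_jZ),\quad 1\leq j\leq m,
\end{equation*}
therefore has a solution $(Z,s)$ for every $x$. Lemma~\ref{lem:smooth} provides a smooth solution $(Z(x),s(x))$ near a closed ball $B$ of positive radius; call its center $\xi$. For $w\in S$ and $x\in B$, we obtain
\begin{equation*}
g_0(x)+\textstyle\sum_jw_jg_j(x)=\big|A(w)^{1/2}Z(x)\big|^2+s(x)^2.
\end{equation*}
Thus every element of $K$ equals $|F|^2$ on $B$ for some $F$ in the \emph{finite-dimensional} space
\begin{equation*}
\mathcal U=\big\{x\mapsto(MZ(x),\,c\,s(x)): M\in\R^{r\times r},\ c\in\R\big\}\subset C^\infty(B,\R^N),\qquad N=r^2+1.
\end{equation*}

For each $0<\eps\leq1$, choose any $F_\eps\in\mathcal U$ with $|F_\eps|^2=f_{\xi,\eps}$ on $B$. As $\deg f\leq2d$, no negative power of $\eps$ occurs in $f_{\xi,\eps}$, so the $F_\eps$ are uniformly bounded on $B$. All norms on $\mathcal U$ are equivalent, so they are also uniformly bounded in $C^{d+1}(B)$. Hence the Taylor polynomial $J_\eps(h)$ of order $d$ of $h\mapsto F_\eps(\xi+h)$ satisfies
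\begin{equation*}
|F_\eps(\xi+h)-J_\eps(h)|\leq C|h|^{d+1}\qquad\text{whenever }\xi+h\in B,
\end{equation*}
with $C$ independent of $\eps$. Put $h=\eps x$ and $T_\eps(x)=\eps^{-d}J_\eps(\eps x)$. Since $|F_\eps(\xi+\eps x)|=\eps^d\sqrt{f(x)}$, we get
\begin{equation}\label{eq:limit}
\Big|\sqrt{f(x)}-|T_\eps(x)|\Big|\leq C\eps|x|^{d+1}\qquad\text{whenever }\xi+\eps x\in B.
\end{equation}
In particular, the polynomial maps $T_\eps$, which have degree $\leq d$, stay bounded on the unit ball as $\eps\to0$. Along some sequence $\eps\to0$, their coefficients therefore converge to those of a polynomial map $T$. By \eqref{eq:limit}, $|T(x)|^2=f(x)$ for every $x\in\R^p$.
\end{proof}

\section{Curvature operators in dimensions $\leq4$}

\begin{proof}[Proof of Theorem~\ref{thm:A} (3)]
If $n\leq3$, every bivector is decomposable, so $\sec_R\geq0$ is the same condition as $R\succeq0$.
\end{proof}

\subsection{The Finsler--Thorpe trick}
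Let $n=4$, and write $\alpha=\sum_{i<j}x_{ij}\,e_i\wedge e_j$. The Hodge star $*$ is the endomorphism given by $e_1\wedge e_2\wedge e_3\wedge e_4$. Its quadratic form
\begin{equation*}
q_*(\alpha)=2(x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23})
\end{equation*}
is indefinite, and vanishes exactly on the decomposable bivectors. We prove the following classical fact \cite{Fin,Tho} by a rotation familiar from proofs of the S-lemma, cf.~\cite{SZ}.

\begin{proposition}\label{prop:thorpe}
An operator $R\in\Sym^2_b(\wedge^2\R^4)$ has $\sec_R\geq0$ if and only if $R+\mu\,*\succeq0$ for some $\mu\in\R$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. Suppose $\sec_R\geq0$, and let $q_*(\alpha)=1$ and $q_*(\beta)=-1$. Put $\alpha_\theta=\cos\theta\,\alpha+\sin\theta\,\beta$ and $\beta_\theta=-\sin\theta\,\alpha+\cos\theta\,\beta$. For any quadratic form $q$, the sum $q(\alpha_\theta)+q(\beta_\theta)$ is independent of $\theta$. By continuity, $q_*(\alpha_\theta)=0$ for some $\theta\in(0,\pi/2)$, and then $q_*(\beta_\theta)=0$ too. Therefore
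\begin{equation*}
q_R(\alpha)+q_R(\beta)=q_R(\alpha_\theta)+q_R(\beta_\theta)\geq0.
\end{equation*}
It follows that $\mu=\inf\{q_R(\beta):q_*(\beta)=-1\}$ is finite, and that $q_R+\mu q_*\geq0$ wherever $q_*\in\{-1,0,1\}$. By homogeneity, this inequality holds everywhere.
\end{proof}

\subsection{A planar slice}
To rule out a spectrahedron, we apply the determinant argument of Helton and Vinnikov~\cite{HV} on a suitable plane through $\id$.

\begin{proof}[Proof of Theorem~\ref{thm:A} (2)]
By Proposition~\ref{prop:thorpe}, $\mathfrak R_{\sec\geq0}(4)$ is a projection of the spectrahedron $\{(R,\mu):R+\mu\,*\succeq0\}$.

Let $Q_{s,t}\in\Sym^2(\wedge^2\R^4)$ have quadratic form $|\alpha|^2+s(x_{12}^2-x_{34}^2)+2t\,x_{12}x_{34}$. Its projection $R_{s,t}$ onto $\Sym^2_b(\wedge^2\R^4)$ depends affinely on $(s,t)$, and differs from $Q_{s,t}$ by a multiple of $*$. In the coordinate pairs $(x_{12},x_{34})$, $(x_{13},x_{24})$, $(x_{14},x_{23})$, the operator $Q_{s,t}-\mu\,*$ is block diagonal with blocks
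\begin{equation*}
\begin{pmatrix}1+s&t-\mu\\t-\mu&1-s\end{pmatrix},\qquad
\begin{pmatrix}1&\mu\\\mu&1\end{pmatrix},\qquad
\begin{pmatrix}1&-\mu\\-\mu&1\end{pmatrix}.
\end{equation*}
By Proposition~\ref{prop:thorpe}, the slice $D=\{(s,t):R_{s,t}\in\mathfrak R_{\sec\geq0}(4)\}$ is thus the stadium
\begin{equation*}
D=\big\{(s,t): s^2+(t-\mu)^2\leq1\text{ for some }\mu\in[-1,1]\big\}.
\end{equation*}

If $\mathfrak R_{\sec\geq0}(4)$ were a spectrahedron, then so would be $D$, and Lemma~\ref{lem:dual}~(i) would give $D=\{A(s,t)\succeq0\}$ with $A(0,0)=\id$. At boundary points of $D$, the matrix $A$ is positive-semidefinite but not positive-definite, hence singular. So the real analytic function
\begin{equation*}
\theta\longmapsto\det A(\cos\theta,\,1+\sin\theta)
\end{equation*}
vanishes on $[0,\pi]$, and therefore identically. But its value at $\theta=-\pi/2$ is $\det A(0,0)=1$, a contradiction.
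\end{proof}

\section{Curvature operators in dimensions $\geq5$}

\subsection{Spectrahedral shadows containing an orbit}
Translations and dilations of an affine chart of the Grassmannian are induced by $\GL(n)$, which is what makes Theorem~\ref{thm:criterion} applicable. This step works for every $n\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $E=\operatorname{span}(e_3,\dots,e_n)$. For $x=(u,v)\in E\times E$, set
\begin{equation*}
\sigma(x)=(e_1+u)\wedge(e_2+v)=e_1\wedge e_2+u\wedge e_2+e_1\wedge v+u\wedge v.
\end{equation*}
The set $K=\{q_{R'}\circ\sigma:R'\in\mathfrak S\}$ is a linear image of $\mathfrak S$, hence a spectrahedral shadow, and it consists of nonnegative polynomials of degree $\leq4$. Let $f=q_R\circ\sigma$ and $d=2$. Given $\xi=(\xi_1,\xi_2)\in E\times E$ and $\eps>0$, define $g\in\GL(n)$ by
\begin{equation*}
ge_1=\eps e_1-\xi_1,\qquad ge_2=\eps e_2-\xi_2,\qquad g|_E=\id.
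\end{equation*}
Then $g(e_1+u)\wedge g(e_2+v)=\eps^2\sigma\big((x-\xi)/\eps\big)$, so $f_{\xi,\eps}=q_{g^*R}\circ\sigma\in K$. By Theorem~\ref{thm:criterion}, $f=|T|^2$ for a polynomial map $T\colon E\times E\to\R^N$ of degree $\leq2$.

Let $T_2$ be the homogeneous quadratic part of $T$. Comparing terms of degree four gives $|T_2(u,v)|^2=q_R(u\wedge v)$. Thus $T_2(u,0)=T_2(0,v)=0$, so $T_2$ is bilinear in $(u,v)$; and $T_2(u,u)=0$, so it is a linear function of $u\wedge v$. In view of the splitting
\begin{equation*}
\wedge^2\R^n=\R\,(e_1\wedge e_2)\oplus(E\wedge e_2)\oplus(e_1\wedge E)\oplus\wedge^2E,
\end{equation*}
we conclude that $T=L\circ\sigma$ for a linear map $L\colon\wedge^2\R^n\to\R^N$. Now $X\wedge Y$ is a multiple of some $\sigma(x)$ whenever $X_1Y_2-X_2Y_1\neq0$. By homogeneity and continuity,
\begin{equation}\label{eq:sos}
q_R(X\wedge Y)=|L(X\wedge Y)|^2\qquad\text{for all }X,Y\in\R^n.
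\end{equation}
Since a curvature operator is determined by its sectional curvatures, $R$ is the projection of $L^{\mathrm t}L$ onto $\Sym^2_b(\wedge^2\R^n)$. That is, $R+\omega=L^{\mathrm t}L\succeq0$ for some $\omega\in\wedge^4\R^n$.
\end{proof}

\subsection{A pentagon in the Grassmannian}
It remains to find an operator for which \eqref{eq:sos} is impossible.

\begin{proposition}\label{prop:pentagon}
For every $n\geq5$, there is $R\in\Sym^2_b(\wedge^2\R^n)$ with $\sec_R>0$ that does not have strongly nonnegative curvature.
\end{proposition}

\begin{proof}
Let $\sigma_i=e_i\wedge e_{i+1}$, where indices range over $1,\dots,5$ and are read modulo $5$. Write each bivector as $\alpha=\sum_ia_i\sigma_i+\alpha^\perp$, with $\alpha^\perp$ orthogonal to all the $\sigma_i$, and set
\begin{equation*}
q_\lambda(\alpha)=9\sum_ia_i^2-17\sum_ia_ia_{i+1}+\lambda|\alpha^\perp|^2,\qquad\lambda>0.
\end{equation*}
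Suppose $\alpha\in\Gr(\R^n)$ has $\alpha^\perp=0$. Then $0=\alpha\wedge\alpha=2\sum_ia_ia_{i+2}\,\sigma_i\wedge\sigma_{i+2}$. The five elements $\sigma_i\wedge\sigma_{i+2}$ are linearly independent, so $a_ia_{i+2}=0$ for all $i$. Hence $\alpha=a_j\sigma_j+a_{j+1}\sigma_{j+1}$ for some $j$, and
\begin{equation*}
q_\lambda(\alpha)=9a_j^2-17a_ja_{j+1}+9a_{j+1}^2>0.
\end{equation*}
If instead $\alpha^\perp\neq0$, then $q_\lambda(\alpha)>0$ for large $\lambda$. So the nested compact sets $\{\alpha\in\Gr(\R^n):q_\lambda(\alpha)\leq0\}$ have empty intersection, and one of them is empty. Fix such a $\lambda$, and let $R$ be the curvature operator for which $q_R=q_\lambda$ on decomposable bivectors, see Subsection~\ref{subsec:curv}. Then $\sec_R>0$.

If $R+\omega\succeq0$ for some $\omega\in\wedge^4\R^n$, then \eqref{eq:sos} holds with $L=(R+\omega)^{1/2}$. The bivectors $\sigma_1$ and $\sigma_i+\sigma_{i+1}=(e_i-e_{i+2})\wedge e_{i+1}$ are decomposable, so $|L\sigma_1|=3$ and $|L(\sigma_i+\sigma_{i+1})|=1$. Applying $L$ and the triangle inequality to
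\begin{equation*}
2\sigma_1=(\sigma_1+\sigma_2)-(\sigma_2+\sigma_3)+(\sigma_3+\sigma_4)-(\sigma_4+\sigma_5)+(\sigma_5+\sigma_1)
\end{equation*}
gives $6\leq5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (1)]
The cone $\mathfrak R_{\sec\geq0}(n)$ contains the $\GL(n)$-orbit of the operator in Proposition~\ref{prop:pentagon}. By Theorem~\ref{thm:B}, it is not a spectrahedral shadow.
\end{proof}

\begin{remark}
All operators in this orbit have $\sec>0$. Consequently, for $n\geq5$, no subset of $\mathfrak R_{\sec\geq0}(n)$ that contains every operator with $\sec>0$ is a spectrahedral shadow. In particular, (1) also holds for strict curvature bounds, as noted in \cite{BKM}.
\end{remark}

\begin{remark}\label{rem:zoltek}
The first operators with $\sec\geq0$ that do not have strongly nonnegative curvature in dimension $5$ are due to Zoltek~\cite{Zol}, and a pentagon is implicit there too. In the form displayed in \cite[Ex.~2.11]{BKM}, the five squares with coefficient $2$ are indexed by the diagonals of the pentagon with consecutive vertices $1,2,4,3,5$. Allowing a large coefficient $\lambda$ on the diagonals is what lets us check positivity on the sides alone.
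\end{remark}

\end{document}
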